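# Worst-Case Optimal Oblivious Priority Queues with Deletions and Perfect Security

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *oblivious priority queue* hides its contents and its operations from an observer of its memory accesses. Such queues are the standard route to *offline oblivious RAM* (ORAM). With perfect security, the best known queue, due to Thießen and Vahrenhold, takes amortized $O(\log N)$ time for capacity $N$ and can remove only the minimum. The best known perfectly secure queue with arbitrary deletions takes amortized $O(\log^2 N)$ time.

We give a deterministic, perfectly secure queue that supports insertions, minimum queries, and the deletion or reprioritization of any referenced element in *worst-case* $O(\log N)$ time. This is optimal. We also obtain an offline ORAM with worst-case $O(\log N)$ overhead and $O(N)$ space that needs to know only the next $3N$ access locations.

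The same queue performs an optimal $O(\frac1B\log\frac NM)$ amortized I/Os per operation without knowing the cache size $M$ or the block size $B$, and without a tall cache. For this we show how to partition $n$ elements obliviously in linear time and $O(\lceil n/B\rceil)$ I/Os in the cache-oblivious model.

## 1 Introduction

Memory addresses can betray a computation even when all its data is encrypted. Oblivious RAM [10] removes this leakage for arbitrary programs, and oblivious data structures remove it for specific tasks, often at lower cost.

Consider an order book kept in a trusted execution environment. Orders arrive, the best one is executed, and others are cancelled or repriced. This calls for a priority queue that can delete any element and that never pauses to rebuild itself. No perfectly secure queue with logarithmic cost was known to meet either requirement.

Thießen and Vahrenhold [27] obtained the first perfectly secure queue with amortized logarithmic cost, and from it an optimal offline ORAM. They left three theoretical problems open: supporting deletions in $O(\log N)$ time, de-amortizing the runtime, and removing a factor $\log\log_M n$ from cache-oblivious partitioning. We address all three with one data structure.

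### 1.1 Oblivious Data Structures

We use a word RAM with $w=\Omega(\log N)$ bits per word and $O(1)$ private registers. An element occupies $O(1)$ words, and two elements can be compared obliviously in constant time. The adversary sees the address of every memory probe and whether it reads or writes.

#### 1.1.1 Security Definition

**Definition 1 (Perfect Security).** A data structure with public capacity $N$ is *perfectly secure* if any two valid operation sequences of equal length produce identically distributed probe sequences, including the boundaries between operations.

The types of the operations are thus hidden along with their arguments. *Statistical* and *computational* security require only negligible statistical distance and negligible distinguishing advantage, respectively.

Our algorithms have a stronger property. They have a *fixed schedule*: they are deterministic, and the instructions they execute and the addresses they probe depend only on the input size, the capacity, and the number of operations so far. Every test on secret data in our pseudocode is implemented by conditional moves.

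#### 1.1.2 Offline ORAM

An offline ORAM learns its access locations early. We make explicit how early.

**Definition 2 (Offline ORAM).** An *offline ORAM with lookahead $\Lambda$* is an oblivious array of length $N$ under reads and writes at locations $i_1,i_2,\dots$. The first $\Lambda$ locations are given at set-up, and $i_{t+\Lambda}$ is given with operation $t$. Operation types and written values arrive online.

Knowing the whole sequence in advance is the special case of unbounded lookahead. Our result also covers the formulation of [27], in which each access is annotated with the time of the next access to the same cell.

### 1.2 Previous Work

**Oblivious Priority Queues.** Jacob, Larsen and Nielsen [16] prove that $\Omega(\log N)$ amortized probes per operation are necessary. Table 1 lists the closest upper bounds. Jafargholi, Larsen and Simkin [17] and Shi [26] support deletions at or near logarithmic cost, but their queues are randomized and can fail. Among perfectly secure queues, that of Ichikawa and Ogata [15] supports deletions and that of Thießen and Vahrenhold [27] has logarithmic amortized cost. Guo, Hong and Li [12] recently obtained sublogarithmic cost under the weaker notion of differential obliviousness, with polylogarithmic private memory.

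| security | runtime | private memory | deletion | source |
|---|---|---|---|---|
| statistical | $O(\log N)$ amortized | $\omega(\log N)$ | by key | [17] |
| statistical | $\omega(1)\cdot\log N$ | $O(1)$ | by reference | [26] |
| perfect | $O(\log^2N)$ amortized | $O(1)$ | no | [22], [28]* |
| perfect | $O(\log^2N)$ amortized | $O(1)$ | by reference | [15] |
| perfect | $O(\log N)$ amortized | $O(1)$ | no | [27] |
| perfect | $O(\log N)$ **worst case** | $O(1)$ | **by reference** | **Theorem 7** |

*Table 1: Oblivious priority queues. (\*) The queue of [28] reveals the operation type.*

**Offline ORAMs.** An overhead of $\Omega(\log N)$ is necessary when values are indivisible [10, 5]. Worst-case $O(\log N)$ overhead is known with computational security, even online [3]. With perfect security, [27] achieves amortized $O(\log N)$ overhead for $n$ accesses, using $O(N+n)$ space and a pre-processing pass over all $n$ locations.

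### 1.3 Contributions

- We give a deterministic, perfectly secure priority queue with deletions and worst-case $O(\log N)$ time per operation (Theorem 7). As in [15, 26], a deletion needs a reference. Ours is simply the element together with its priority.
- We derive a deterministic, perfectly secure offline ORAM with worst-case $O(\log N)$ overhead, $O(N)$ space and lookahead $3N$ (Theorem 8).
- We give a deterministic cache-oblivious partitioning algorithm with linear time and linear I/O complexity (Theorem 11). With it, the queue attains the optimal amortized I/O complexity while keeping its worst-case runtime (Theorem 12).

The results are asymptotic. As in [27], the hidden constants are far too large for practical use.

## 2 Oblivious Priority Queue from Snapshots and Sweeps

An element is a pair $x=\langle k,p\rangle$ of a key and a priority. Elements are ordered by priority and then by key. The queue maintains a set $L$ of at most $N$ *live* elements under these operations:

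- **Insert**$(x)$ adds an element $x\notin L$.
- **Min**() returns the smallest element of $L$, or $\infty$ if $L$ is empty.
- **Delete**$(x)$ removes $x$ from $L$. A *void* deletion, with $x\notin L$, is allowed if $x$ is not inserted afterwards.
- **DeleteMin**() deletes the result of Min.
- **ModifyPriority**$(x,p')$ deletes the live element $x=\langle k,p\rangle$ and inserts $\langle k,p'\rangle$.

We start from the folklore method of lazy deletion. An insertion stores an *entry*, a deletion stores a *tombstone*, and the two cancel when they reach the front. However, one query may then have to cancel $\Theta(N)$ pairs, and an oblivious queue must budget for this in every query.

We therefore cancel pairs ahead of time. For each power of two $s$, an *alarm* signals that the $s$ smallest stored items include many tombstones. An alarm starts a *sweep* over these items, and small sweeps interrupt large ones. We will show that a constant number of sweep steps per operation keeps the front clean.

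**Oblivious Building Blocks.** We need only *$k$-selection*, which moves the $k$ smallest elements of an array to its front.

**Lemma 3 ($k$-Selection).** There is a fixed-schedule algorithm for $k$-selection on $n$ elements with $O(n)$ time and space.

Linear-time oblivious selection is known [27, 20, 2]. We use the version from Section 4.1 and Appendix A, which is also I/O-efficient.

**Comparison with Thießen and Vahrenhold [27].** From [27] we take geometrically growing levels, each refreshed by $k$-selection at a rate inverse to its size. Their levels *move* elements between buffers, and the queue waits while this happens. Ours hold *copies* of past states, which are brought up to date from a log in the background, as in global rebuilding [23]. The copies also provide the alarms.

Cancelling tombstones by sorting at every level would cost $\Theta(\log^2N)$ per operation. The sweeps avoid this by letting all levels share one cancellation process.

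### 2.1 Snapshot Queues

Let $m_i=256\cdot2^i$, and let $\ell\ge1$ be minimal with $m_\ell\ge12(N+1)$. A *snapshot queue* stores a multiset $Q$ of at most $m_\ell$ elements and works in *rounds*. In each round it inserts an element, removes a minimum, or idles. It records this in a log as $+x$, $-x$ or $\bot$, where $x$ is the element inserted or removed.

Let $Q(t)$ be the contents after round $t$, padded with infinitely many copies of $\infty$ that are never removed. For $t\le0$ the queue is empty and idle. For $0\le i\le\ell$ and $t$ divisible by $2^i$, the *snapshot* $S_i(t)$ consists of the $m_i$ smallest elements of $Q(t)$.

Algorithm 1 computes a snapshot from an older one. It uses the fact that an element must be gone once a larger one has been removed as a minimum. The same fact underlies the priority queue checker of Finkler and Mehlhorn [7].

```text
Algorithm 1: Snapshot(i, t)
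 1  if i < ℓ:  t' ← 2^(i+1)·(⌊t / 2^(i+1)⌋ − 1);  S ← S_(i+1)(t')
 2  else:      t' ← t − 2^ℓ;                      S ← S_ℓ(t')
 3  A ← (+x for each x in S), followed by the log of rounds t'+1, …, t
 4  (μ, c) ← (−∞, 0)
 5  for each cell of A, from last to first:
 6      case −x:  if x > μ: (μ, c) ← (x, 1)  else if x = μ: c ← c + 1
 7                cell ← ∞
 8      case +x:  if x < μ: cell ← ∞
 9                else if x = μ and c > 0: cell ← ∞;  c ← c − 1
10                else: cell ← x
11      case ⊥:   cell ← ∞
12  return the m_i smallest cells of A                  (k-selection)
```

**Lemma 4 (Replay).** Algorithm 1 returns $S_i(t)$ in $O(2^i)$ time.

*Proof.* Imagine that $Q(t')$ was built by inserting first the copies outside $S$ and then those in $S$. Among equal copies, let a removal take the one inserted last.

We claim the following after a suffix of $A$ has been scanned. The value $\mu$ is the largest one removed in that suffix, and $c$ counts the removals of $\mu$ in the suffix whose copies were inserted before it. Line 6 clearly preserves this. Now consider an insertion of $x$ directly before the suffix.

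- If $x<\mu$, this copy is gone by the time $\mu$ is removed.
- If $x>\mu$, it survives.
- If $x=\mu$, it is more recent than all other copies inserted before the suffix. It is therefore removed exactly if $c>0$, and it then accounts for one of these $c$ removals.

This proves the claim and shows that the scan keeps exactly the copies in $A$ that survive until round $t$.

For $i=\ell$, the array $S$ contains all finite elements of $Q(t')$, so we are done. For $i<\ell$ we have $t-t'\in\{2\cdot2^i,3\cdot2^i\}$. At least $2m_i-3\cdot2^i\ge m_i$ copies in $S$ survive, and none of them exceeds a copy omitted from $S$. The omitted copies therefore do not affect the $m_i$ smallest values. Finally, $|A|=O(2^i)$, so Lemma 3 gives the runtime. ∎

We run four snapshot queues in lockstep: $E_0,E_1$ for entries and $T_0,T_1$ for tombstones. In each round, at most one of them changes. We call entries and tombstones *items*. Let $X$ be the list of all stored items sorted by value, with tombstones before entries of the same value. Identical items are interchangeable, so we list them by age and regard the oldest as the one that is removed.

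A *scale* is a power of two $s$ with $1\le s\le m_\ell$. Let $g(s)$ be the number of tombstones among the first $s$ items of $X$, or in all of $X$ if $|X|<s$.

**Lemma 5 (Snapshot Queues).** The four queues can be maintained with a fixed schedule in $O(N)$ space and worst-case $O(\log N)$ time per round. After every round, their four minima are available, as is an alarm bit for every scale $s$ such that

$$g(s)\ge s/32\ \Longrightarrow\ \text{alarm $s$ is on}\ \Longrightarrow\ g(s)\ge s/64.\tag{1}$$

*Proof.* For $i\ge1$, a *task* of level $i$ is released at the end of every round $t$ divisible by $2^i$. It computes $S_i(t)$ for all four queues. By one more selection among these snapshots, it computes the value of $g(m_i)$ at round $t$. It finishes by setting alarm $m_i$ to on if this value is at least $3m_i/128$, and to off otherwise. The task takes at most $\gamma2^i$ instructions for a constant $\gamma$.

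After writing the log, each round executes $\gamma\ell$ instructions of unfinished tasks, always serving the lowest level first. This is rate-monotonic scheduling [21]. Saving and restoring the registers of the tasks takes $O(\ell)$ time per round. The round then computes the snapshots of level 0 directly. These give the minima and the exact values $g(s)$ for $s\le256$, from which we set the remaining alarms.

*Deadlines.* We show that a level-$i$ task released at $t$ finishes by round $t+2^i$. Consider the first task that does not. All $\gamma\ell2^i$ instructions of rounds $t+1,\dots,t+2^i$ then go to levels at most $i$. Tasks of these levels released before $t$ were finished by round $t$. Those released in $[t,t+2^i)$ need at most $\gamma2^i$ instructions per level. So all of them finish in time, a contradiction.

*Storage.* For $i<\ell$ we have $t'+2^{i+1}\le t$, and for $i=\ell$ we have $t'+2^\ell=t$. Hence the snapshot that Algorithm 1 reads is ready. It is last read no later than the release of the second following task of its own level, so two alternating buffers per level suffice. Only the last $4\cdot2^\ell$ log cells are needed, and we keep them in a circular buffer. The total space is $O(N)$. Snapshots and log cells for $t\le0$ are constants and need no initialization.

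*Alarms.* One round changes $g(s)$ by at most one. Alarm $s=m_i$ is based on a value at most $2\cdot2^i=s/128$ rounds old. With the threshold $3s/128$, this gives (1). ∎

### 2.2 Details of the Construction

A sweep must traverse $X$ in sorted order and be interruptible, although the snapshot queues can only remove minima. We achieve this by letting consecutive intervals of values alternate between the queues with index 0 and those with index 1.

**Cursors.** We keep a stack of *cursors* $c_1\ge\dots\ge c_h$, with $c_h$ on top. The *depth* of an item with value $x$ is the number of cursors $c_j\ge x$. An item of depth $j$ is stored in $E_{j\bmod2}$ or $T_{j\bmod2}$.

The items of depth $h$ form the *front*. For $h\ge1$, those of depth $h-1$ form the *gap*. The queues with index $(h-1)\bmod2$ hold the items of depths $h-1,h-3,\dots$. So if the gap is nonempty, its first item is the minimum of these queues. An *advance* processes this item: it either *destroys* a tombstone, together with a matching entry if there is one, or *moves* an entry to the front.

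**Sweeps.** A sweep of scale $s$ makes two passes. The first pushes a cursor $-\infty$ and advances it $2s$ times, stopping early if the gap becomes empty. The second pushes another cursor $-\infty$ and advances it until the gap is empty. Both cursors are then popped. Thus the second pass returns the surviving entries to the queue they came from.

Active sweeps form a stack, and only the top one advances. A scale $s$ is *admissible* if no sweep is active, or if $s$ is smaller than the scale of the top sweep and the front has at least $8s$ items.

Let $C=2^{12}$ and $\sigma=32C$. An *update* adds at most one item and then runs $\sigma$ *ticks* (Algorithm 2). Insert adds an entry and Delete adds a tombstone.

```text
Algorithm 2
Update(z):
 1  unless z is a dummy, insert z into the queue given by its type and depth
 2  repeat σ times: Tick()

Tick():
 3  if some admissible scale has its alarm on:
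        start a sweep of the smallest such scale; push cursor −∞
 4  if a sweep is active: Advance()
 5  if the top sweep, of scale s, is in its first pass
    and (that pass has made 2s advances or the gap is empty):
        begin its second pass; push cursor −∞
 6  if the top sweep is in its second pass and the gap is empty:
        pop two cursors; end the sweep

Advance():
 7  a ← (h − 1) mod 2;  x ← min(E_a.Min, T_a.Min)
 8  if T_a.Min = x:  T_a.DeleteMin;  if E_a.Min = x: E_a.DeleteMin   (destroy)
 9  else:            E_a.DeleteMin;  E_(1−a).Insert(x);  c_h ← x     (move)
```

Line 1 takes one round and each tick takes two, idling where necessary. We regard a moved entry as the same item before and after the move.

The sweeps on the stack at line 4 are *active* in that tick, and the top one *owns* the tick. A tick is *$s$-busy* if alarm $s$ is on at its start or a sweep of scale at most $s$ is active in it. Every $s$-busy tick has an owner.

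The *balance* of a value is its number of entries minus its number of tombstones. Let $y(r)$ be the $r$-th smallest live element, or $\infty$ if $|L|<r$. Let $G(r)$ be the number of tombstones with value at most $y(r)$.

**Lemma 6 (Invariants).** The following hold for every valid operation sequence.

- **(a)** Between ticks, every item is stored according to its depth. Live values have balance 1, and all other values have balance at most 0.
- **(b)** For every scale $s$, there are no $Cs$ consecutive $s$-busy ticks.
- **(c)** After every update, $G(r)<r$ for all $r\ge1$.

The goal is invariant (c), which for $r=1$ says that no tombstone obscures the minimum. Invariants (b) and (c) support each other: (c) limits the work that can arise at each scale, and (b) ensures that this work is done in time.

*Proof.* All invariants hold initially. We consider the earliest violation, checking (c) after (a) and (b) at the end of an update.

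Up to that point, (c) with $r=N+1$ shows that there are at most $N$ tombstones after each update. Hence there are never more than $N+1$ tombstones or, by (a), more than $2N+1$ entries. The snapshot queues do not overflow, and Lemma 5 applies.

**Invariant (a).** The gap is nonempty at every advance. For a new sweep this follows from admissibility and (1). Otherwise, lines 5 and 6 left the sweep with a nonempty gap after its previous tick. Sweeps above it touch only values up to its current cursor, so the gap has lost nothing since.

Insertions and deletions change balances as required. Only a void deletion can make a balance negative, and such a value is never inserted again. Line 8 either preserves a balance or raises a negative one by one.

In line 9 the value $x$ has no tombstone, so it has exactly one entry. This entry is the only item whose depth changes, and it changes queues accordingly. Pushing $-\infty$ changes no depth. Popping two cursors with an empty gap changes depths by 0 or 2. So (a) is not violated.

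We also record a consequence of admissibility:

> (∗) While a sweep $J$ of scale $s$ is active directly above a sweep $J'$, at least $4s$ items have values up to the current cursor of $J'$.

Indeed, when $J$ starts, at least $8s$ items lie between its first cursor and the current cursor of $J'$. Only the first pass of $J$ takes items out of that interval, and each of its at most $2s$ advances takes at most two.

**Invariant (b).** Suppose the violation is a window $W$ of $Cs$ consecutive $s$-busy ticks ending with the current tick. We will show that there is too little work to fill $W$.

*Step 1: Single sweeps.* Let $J$ be any sweep started so far, and let $s'$ be its scale. All ticks in which $J$ is active are $s'$-busy. Since we chose the earliest violation, there have been at most $Cs'\le\sigma s'$ of them. So updates have added at most $s'$ items while $J$ was active. This has two consequences.

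(i) *$J$ owns at most $5s'$ ticks, and in each of them the front has at most $3s'$ items.* At most $3s'$ distinct items ever have values up to the first cursor of $J$: at most $2s'$ moved by its first pass, and at most $s'$ added by updates. Each advance of the second pass takes one of them out of the gap for good. So the two passes make at most $2s'+3s'$ advances.

(ii) *If $J$ has ended, then $J$ itself destroyed at least $s'/64$ tombstones.* Call the first $s'$ items of $X$ at the start of $J$ *original* (all of $X$ if it is shorter). They lie in the gap of $J$, and by (1) they include at least $s'/64$ tombstones. While an original item remains in the gap, the first item of the gap is original or newly added. There are at most $2s'$ such items, so the first pass takes all original items out of the gap. A tombstone leaves this gap only when $J$ destroys it.

*Step 2: The front stays small in $W$.* Call a sweep *small* if its scale is at most $s$, and *large* otherwise. If a large sweep owns a tick of $W$, then alarm $s$ is on in that tick. This sweep was not started in that tick, because $s$ would have been admissible too and line 3 would have preferred it. So $s$ was inadmissible, which means that the front had fewer than $8s$ items.

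Together with (i), this shows that the front has fewer than $8s$ items before every advance in $W$. It also shows that no large sweep starts in $W$.

*Step 3: Few tombstones are destroyed in $W$.* Let $d$ be their number. Take as reference the moment just before the update that contains the first tick of $W$. At most $s+1\le2s$ updates have begun since then.

When a tombstone with value $x$ is destroyed in $W$, every live element below $x$ has an entry in the front. So there are fewer than $8s$ such elements, and there were fewer than $10s$ at the reference moment. Thus $x\le y(10s)$, evaluated at the reference moment. By (c), fewer than $10s$ tombstones had such values then, and at most $2s$ have been added. Hence

$$d<12s.$$

*Step 4: Ticks of small sweeps.* Simultaneously active sweeps have distinct scales. So the scales of the small sweeps already active before $W$ sum to less than $2s$, and likewise for those unfinished after $W$. By (ii), the scales of the small sweeps lying entirely within $W$ sum to at most $64d$. By (i), small sweeps own at most

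$$5(4s+64d)=20s+320d$$

ticks of $W$.

*Step 5: Ticks of large sweeps.* Let $J_1,\dots,J_p$ be the large sweeps that own ticks of $W$, in order of time. All were on the stack when $W$ began, and each resumes only after the previous one has ended. The scale of $J_j$ is at least $2^js$.

Suppose $p\ge2$. By (∗), at least $2^{p+1}s$ items had values up to the current cursor of $J_p$ when $W$ began. By Step 2, fewer than $8s$ such items remain at the first tick of $J_p$ in $W$. Therefore $2^{p+1}s<8s+2d<32s$. In all cases $p\le3$, so at most six passes of large sweeps own ticks of $W$.

Fix one of these passes, and let $f$ count the items with values up to its cursor. Each of its moves in $W$ happens when $f<8s$ and increases $f$ by one. Only destructions decrease $f$, by at most two each. So the pass makes at most $8s+2d'$ moves in $W$, where $d'$ counts the destructions between its first and last tick in $W$. These periods are disjoint for different passes. Counting destroying ticks as well, large sweeps own at most $48s+3d$ ticks of $W$.

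Altogether,

$$Cs\le68s+323d<3944s,$$

which contradicts $C=4096$.

**Invariant (c).** Suppose that $G(r)\ge r$ after update $t$. Since $G$ is constant on $r\ge N+1$, we may assume $r\le N+1$. Fix the current value $y=y(r)$ and let $u=\lceil r/2\rceil$. At least $r$ tombstones have been created, so $t\ge u$.

After update $t-u$, fewer than $r+u$ live elements were below $y$, so $y$ was at most the value of $y(r+u)$ at that time. By (c), fewer than $r+u$ tombstones had values up to $y$ then.

Now consider the start of any of the $\sigma u$ ticks of the last $u$ updates, and count only values up to $y$.

- There are at most $r+2u-1\le2r$ tombstones.
- There are at most $r+u\le2r$ live elements, and hence, by (a), at most $4r$ entries.
- There are at least $r-(u-1)>r/2$ tombstones, because at most $u-1$ more are added before the end of update $t$.

Let $s$ be the power of two with $6r\le s<12r$. It is a scale by the choice of $\ell$. The items just counted form a prefix of $X$ of length at most $s$, so $g(s)>r/2>s/24$. By (1), alarm $s$ is on at the start of all these ticks. They number $\sigma u\ge16Cr>Cs$, which contradicts (b). ∎

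**Theorem 7 (Worst-Case Optimal Oblivious Priority Queue).** There is a deterministic, perfectly secure priority queue with capacity $N$ that supports Insert, Min, DeleteMin, Delete and ModifyPriority in worst-case $O(\log N)$ time each. It uses $O(N)$ space and $O(1)$ words of private memory, for operation sequences of any length.

*Proof.* By Lemma 6(c) with $r=1$, no tombstone has a value up to $y(1)$ after an update. By Lemma 6(a), there is then no entry below $y(1)$. So Min can return the smaller of the minima of $E_0$ and $E_1$.

Every operation reads this value and then performs exactly two updates, with dummies where needed. This amounts to $O(1)$ rounds and ticks. A round takes $O(\log N)$ time by Lemma 5. The remaining work of a tick consists of $O(1)$ scans over $O(\log N)$ words (Appendix B). The whole schedule is fixed, which gives perfect security. After the start-up phase, the round number is needed only modulo $2^{\ell+2}$, so no counter grows with the length of the sequence. ∎

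The lower bound of [16] shows that this runtime is optimal, even among amortized queues without deletions.

### 2.3 Non-Distinct Priorities

Equal priorities are already allowed, since ties are broken by key. To allow repeated pairs $\langle k,p\rangle$, or to break ties by insertion order, we attach the number of the operation to each inserted element and return it as part of the reference. This takes $O(1)$ words for up to $2^{O(w)}$ operations. No element is then inserted twice, so deleting an element that is already gone is always harmless.

## 3 Offline ORAM from Oblivious Priority Queues

We use the reduction by time-forward processing [6] in the form given in [27], with a single snapshot queue $Q$. What changes is the pre-processing, which now runs alongside the accesses.

### 3.1 Online Phase: Processing the Operations

Suppose access $t$ is annotated with the time $\tau_t$ of the next access to the same cell. For every cell accessed so far, $Q$ holds its value, with the time of its next access as the priority.

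At time $t$, all priorities are at least $t$. If the minimum has priority $t$, we remove it and obtain the value of the requested cell. Otherwise this is the first access to the cell, so we idle for a round and use the default value. A write replaces this value. We then insert the value with priority $\tau_t$.

The queue never holds more than $N$ elements. Each access takes two rounds, and thus worst-case $O(\log N)$ time.

### 3.2 Offline Phase: Pre-Processing

After the $t$-th operation we add a read of cell $t\bmod N$. We group the accesses into *blocks* of $N$ original and $N$ added accesses. Every block now touches every cell, so the annotations of block $b$ depend only on the locations in blocks $b$ and $b+1$. If the sequence ends, we extend it arbitrarily.

To compute these annotations, we sort the $4N$ accesses by location and time, copy to each access the time of its successor, and sort back by time. We sort by recursively splitting at the median with Lemma 3. This is a fixed-schedule computation of length $O(N\log N)$.

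With lookahead $3N$, its input is known when block $b-1$ begins. We spread it evenly over that block. The first block is annotated during set-up.

**Theorem 8 (Worst-Case Optimal Offline ORAM).** There is a deterministic, perfectly secure offline ORAM with capacity $N$ and lookahead $3N$ that takes worst-case $O(\log N)$ time per access and $O(N)$ space, after $O(N\log N)$ set-up time. These bounds hold for any number of accesses.

*Proof.* Correctness and runtime were shown above, and all parts have a fixed schedule. We store locations and annotations for only $O(1)$ blocks at a time.

It remains to bound the size of the time-stamps. Each annotation points at most $4N$ accesses ahead, and all snapshots and log cells in use are $O(N)$ rounds old. So all time-stamps that are ever compared lie within $O(N)$ of the current time. We can store them modulo a sufficiently large multiple of $N$ and compare them cyclically. ∎

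## 4 External-Memory Oblivious Priority Queue

We now count transfers of blocks of $B$ words between memory and a cache of $M$ words [1]. Following [27], we say *cache-agnostic* for the cache-oblivious model [8], in which the algorithm knows neither parameter.

**External-Memory Oblivious Algorithms.** The cache is not private, so Definition 1 still applies to every word probed. As usual, replacement is optimal, and it suffices to exhibit one good replacement strategy.

We assume only $M\ge c_0B$ for a sufficiently large constant $c_0$. This covers tall caches: if $B^{1+\varepsilon}\le M<c_0B$, then $B$ and $M$ are bounded, and our I/O bounds follow from the time bounds. Recursive procedures allocate their workspace on a stack. A call that uses $O(B)$ words in total therefore costs $O(1)$ I/Os.

**Previous Work.** Applied with cells of $B$ words and a client memory of $M$ words, the lower bound of [16] gives $\Omega(\frac1B\log\frac NM)$ amortized I/Os per operation. The cache-aware queue of [27] matches this. Its cache-agnostic variant loses a factor $\log\log_MN$ and needs a tall cache.

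The loss comes from *partitioning*: given a bit for each element, permute the array so that the 0-elements precede the 1-elements. Table 2 shows the known bounds. Peserico [24] had already identified block transfers as the main challenge for expander-based algorithms.

| security | model | I/Os | assumptions | source |
|---|---|---|---|---|
| statistical | aware / agnostic | $O(\lceil n/B\rceil)$ | tall cache, $B\ge\log^\varepsilon n$ | [11] / [20] |
| perfect | agnostic | $O(\lceil n/B\rceil\log_Mn)$ | | [20] |
| perfect | aware | $O(\lceil n/B\rceil)$ | | [27] |
| perfect | agnostic | $O(\lceil n/B\rceil\log\log_Mn)$ | tall cache | [27] |
| perfect | **agnostic** | $O(\lceil n/B\rceil)$ | $M\ge c_0B$ | **Theorem 11** |

*Table 2: Oblivious partitioning of $n$ elements.*

### 4.1 External-Memory Oblivious Partitioning

We follow the scheme of Pippenger [25], Peserico [24] and Asharov et al. [2]: exchange most misplaced elements along the edges of an expander, compress the rest, and recurse. As in [24, 2], word-level packing pays for finding the routes.

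Our observation is that the Margulis–Gabber–Galil expander [9] is defined by maps that stretch distances on a torus by only a constant factor. When stored in Z-order, a common layout for grid graphs (see, e.g., [13]), it can therefore be traversed efficiently for every block size.

Let $V=\mathbb Z_q^2$ with $q=2^\eta$. The eight permutations sending $(a,b)$ to

$$(a\pm2b,\ b),\quad(a\pm(2b+1),\ b),\quad(a,\ b\pm2a),\quad(a,\ b\pm(2a+1))$$

define an 8-regular multigraph whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ ([18]; see [14, Theorem 8.2]).

Let $\pi_1,\dots,\pi_D$ be all $D=8^{48}$ compositions of 48 of these maps. We have $(5\sqrt2/8)^{48}=(25/32)^{24}<\lambda:=2^{-8}$. For $S,S'\subseteq V$, let $e(S,S')$ count the pairs $(v,j)$ with $v\in S$ and $\pi_j(v)\in S'$. The expander mixing lemma [14] gives

$$\Bigl|e(S,S')-\frac{D|S||S'|}{|V|}\Bigr|\le\lambda D\sqrt{|S||S'|}.\tag{2}$$

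The *Z-order* index of $(a,b)$ is obtained by interleaving the bits of $a$ and $b$. Suppose each node has a contiguous record of $z$ words in each of $O(1)$ arrays stored in Z-order. An *edge pass* for $\pi_j$ visits all nodes $v$ in Z-order and performs $O(1)$ simultaneous scans over the records of $v$ and $\pi_j(v)$.

**Lemma 9 (Locality).** An edge pass takes $O(z|V|)$ time and $O(1+z|V|/B)$ I/Os.

*Proof.* Coordinates can be added and subtracted in interleaved form in constant time, using masks to carry across the unused bit positions. So the index of $\pi_j(v)$ is computable in constant time.

The I/O bound is immediate if $z\ge B$ or $z|V|\le B$. Otherwise choose $\beta$ with $B/4<4^\beta z\le B$, and cut the torus into aligned tiles of side $2^\beta$. Each tile is contiguous in Z-order and occupies $O(1)$ blocks.

Each of the eight maps stretches $\ell_\infty$-distances on the torus by a factor of at most 3. So the image of a tile under $\pi_j$ has diameter at most $3^{48}2^\beta$ and meets $O(1)$ tiles. Processing one tile thus involves $O(1)$ blocks, and there are $O(z|V|/B)$ tiles. ∎

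Finding the routes takes logarithmically many passes over single bits. To pay for these, we solve many instances at once, one per bit position of a word.

**Lemma 10 (Partitioning Columns).** Let $m=D\cdot4^\eta$, and let $\kappa$ satisfy $\kappa=\Omega(\log m)$ and $\kappa=O(w)$. All columns of an $m\times\kappa$ matrix stored by rows can be partitioned with a fixed schedule in $O(m\kappa)$ time and space and $O(1+m\kappa/B)$ I/Os.

*Proof.* We first describe the algorithm for one column. Count its 0-elements. Color the misplaced 1-elements red and the misplaced 0-elements blue. Both colors occur equally often, and it suffices to exchange red with blue elements.

Assign $D$ consecutive positions, called *slots* $(v,1),\dots,(v,D)$, to each node $v$ in Z-order. The exchange has three steps.

*Step 1: Swap.* For every $j$, every $v$, and every pair of a slot of $v$ and a slot of $\pi_j(v)$, test whether the first holds a red element and the second a blue one. If so, swap them and remove their colors. For $\eta=0$ this completes the exchange.

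Elements never move while they remain colored. So afterwards $e(R,R')=0$, where $R$ and $R'$ are the sets of nodes that still hold red and blue elements, respectively. By (2), one of these sets has at most $\lambda|V|$ nodes. Both colors still occur equally often, so at most $2\lambda m=m/128$ colored elements remain.

*Step 2: Assign.* View each colored slot $(v,j)$ as an edge from a left copy of $v$ to a right copy of $\pi_j(v)$. We assign each such edge to one of its ends, in phases that alternate between the sides, much as in the decoding of expander codes [29]. In a phase, every vertex on the current side with at most $D/8$ unassigned edges takes all of them. No vertex ever takes more than $D/8$ edges in total.

Let $S_i$ be the set of vertices on the side of phase $i$ that have more than $D/8$ unassigned edges. Then $|S_1|\le|V|/16$. After phase $i$, every unassigned edge has an end in $S_i$. So if $|S_i|\le|V|/16$, inequality (2) gives

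$$\frac D8|S_{i+1}|\le\frac D{16}|S_{i+1}|+\lambda D\sqrt{|S_i||S_{i+1}|},$$

and hence $|S_{i+1}|\le|S_i|/256$. All edges are assigned after $\eta+1$ phases.

*Step 3: Compress and recurse.* Copy each element assigned to a right end from slot $(v,j)$ to slot $(\pi_j(v),j)$ of a scratch array. At most $D/4$ elements are assigned to the two copies of any node. Gather them, by a constant number of conditional copies, into $D/4$ cells of a new array, and fill unused cells with uncolored dummies.

The new array has length $m/4=D\cdot4^{\eta-1}$ and contains all colored elements. Exchange them recursively. Then return the results along the recorded routes in reverse.

*All columns at once.* A node now has a record of $D$ rows, or $\Theta(\kappa)$ words. Counting and coloring are done by scanning the rows against an array of $\kappa$ counters. Steps 1 and 3, apart from the recursion, consist of $O(1)$ scans and edge passes. By Lemma 9, they cost $O(m\kappa)$ time and $O(1+m\kappa/B)$ I/Os.

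For Step 2, we pack each status bit of the $\kappa$ slots in a row into $O(1)$ words. The decision of a vertex is a fixed Boolean function of $D$ bits, so bitwise operations evaluate it for all columns in constant time. A phase then consists of $O(1)$ scans and edge passes with records of $O(1)$ words.

All phases together take $O(m\log m)=O(m\kappa)$ time. They take $O(m\log m/B)$ I/Os if $m>B$. Otherwise their data stays in the cache, and they take $O(1)$ I/Os.

The costs decrease geometrically along the recursion. Once $m\kappa\le B$, the entire remaining recursion costs $O(1)$ I/Os. ∎

It remains to pass from columns to a whole array. We do this in the manner of Leighton's columnsort [19].

**Theorem 11 (Optimal Cache-Agnostic Oblivious Partitioning).** There is a deterministic, perfectly secure, cache-agnostic algorithm that partitions $n$ elements with a fixed schedule in $O(n)$ time and space and $O(\lceil n/B\rceil)$ I/Os.

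*Proof.* Inputs of bounded size are sorted directly. Otherwise let $\kappa=\Theta(\log n)$ be a power of two, and let $m=D\cdot4^\eta$ be minimal with $m\kappa\ge n$. For large $n$ we have $m\kappa=O(n)$ and $m\ge2\kappa$.

Assume first that $n=m\kappa$, and view the array as a matrix with rows $0,\dots,m-1$. We proceed as follows.

1. Partition all columns.
2. Rotate row $i$ by $i\bmod\kappa$ positions, for every $i$.
3. Partition all columns again.

Suppose column $c$ has $z_c$ zeros after step 1. Step 2 sends $\lfloor z_c/\kappa\rfloor$ or $\lceil z_c/\kappa\rceil$ of them to each column. So the numbers of zeros in any two columns now differ by at most $\kappa$.

After step 3, count the number $a$ of all-zero rows. These are the first $a$ rows, and the rows from $a+\kappa$ on contain only ones. Cut the matrix into chunks of $\kappa$ rows. It suffices to sort chunks $u$ and $u+1$, where $u=\min\{\lfloor a/\kappa\rfloor,\ m/\kappa-2\}$.

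To hide $u$, we scan every pair of consecutive chunks and conditionally copy it to a buffer. We sort the buffer by $2\kappa^2$ passes of bubble sort and write it back in the same way. Sorting takes $O(\kappa^4)=O(n)$ time and $O(1+\kappa^4/B)$ I/Os. All other steps are scans or are covered by Lemma 10.

If $n<m\kappa$, we pad the input and run the algorithm on two copies. In the first, the padding counts as ones, so the $z$ real zeros come first. In the second, it counts as zeros, so the $n-z$ real ones come last. One simultaneous scan fills output cell $i$ from cell $i$ of the first copy if $i<z$, and from cell $m\kappa-n+i$ of the second otherwise. ∎

By Appendix A, $k$-selection has the same bounds. This also proves Lemma 3.

### 4.2 Analysis of the External-Memory Oblivious Priority Queue

De-amortization can destroy locality, because the background tasks compete for the cache. Serving the lowest level first prevents this: the tasks that interrupt often are small enough to stay in the cache.

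**Theorem 12 (Optimal Cache-Agnostic Oblivious Priority Queue).** Let $N\ge2M$. The queue of Theorem 7 is cache-agnostic and performs $O(\frac1B\log\frac NM)$ I/Os per operation, amortized over any sequence of at least $M$ operations. Apart from its set-up, the same holds for the offline ORAM of Theorem 8. Both keep their worst-case runtimes.

*Proof.* We store the buffers and workspaces of the levels consecutively, in order of level. The remaining $O(\log N)$ words of control data are stored contiguously. They comprise the alarms, minima, cursors, counters and saved registers. We divide the cache into four equal parts.

*Small levels.* Choose $j$ with $2^j=\Theta(M)$ such that levels $0,\dots,j+1$ fit in the first part and the latest $4\cdot2^j$ cells of the four logs fit in the second. For large enough $c_0$ we can take $2^j\ge B$. Tasks of levels at most $j$ then cause no I/Os. Loading this data once and keeping the ends of the logs cached costs $O(1/B)$ amortized per round.

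*Control data.* If the control data fits in the third part, it stays there. Otherwise $B\le M=O(\log N)$. The $O(1)$ scans of this data per round then cost $O(\frac1B\log N)=O(\frac1B\log\frac NM)$ I/Os.

*Large levels.* The fourth part serves the task of level above $j$ that ran most recently. Interruptions by small levels leave this part untouched. Without other interruptions, a task of level $i>j$ costs $O(2^i/B)$ I/Os, since it consists of scans and selections. It is released once every $2^i$ rounds, so these tasks cost $O((\ell-j)/B)$ per round in total.

Tasks of levels above $j$ are released only in rounds divisible by $2^{j+1}$. So one of them interrupts another at most once every $2^{j+1}$ rounds. Restoring the fourth part afterwards costs $O(M/B)$, which is $O(1/B)$ per round.

Since $\ell-j=O(\log\frac NM)$ and an operation takes $O(1)$ rounds, the bound for the queue follows.

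For the ORAM, we reserve a constant fraction of the cache for computing annotations. Sorting by median splits costs $O(N/B)$ I/Os per recursion depth until the subproblems fit in that fraction. This gives $O(\frac NB\log\frac NM)$ I/Os per block. Locations and annotations are otherwise accessed sequentially. ∎

For priority queues, this matches the lower bound of [16], which holds even when $M$ and $B$ are known.

## 5 Conclusion and Future Work

A deterministic, perfectly secure priority queue can support deletions in optimal worst-case time and have optimal amortized I/O complexity for all cache parameters with $M\ge c_0B$. Its snapshot queues also give an offline ORAM with worst-case logarithmic overhead and linear space.

**Future Work.** Our deletions need the priority of the element, because it determines where the tombstone is stored. The statistically secure queue of [17] deletes by key alone. We do not know whether this is possible in $O(\log N)$ time with perfect security. It also remains open to achieve our bounds with practical constants, which would require at least a much cheaper replacement for the expander in Section 4.1.

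## References

1. A. Aggarwal, J. S. Vitter. The input/output complexity of sorting and related problems. *Commun. ACM* 31(9), 1988.
2. G. Asharov, I. Komargodski, W.-K. Lin, K. Nayak, E. Peserico, E. Shi. OptORAMa: Optimal oblivious RAM. *J. ACM* 70(1), 2022.
3. G. Asharov, I. Komargodski, W.-K. Lin, E. Shi. Oblivious RAM with worst-case logarithmic overhead. *J. Cryptology* 36(2), 2023.
4. M. Blum, R. W. Floyd, V. R. Pratt, R. L. Rivest, R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7(4), 1973.
5. E. Boyle, M. Naor. Is there an oblivious RAM lower bound? *ITCS*, 2016.
6. Y.-J. Chiang, M. T. Goodrich, E. F. Grove, R. Tamassia, D. E. Vengroff, J. S. Vitter. External-memory graph algorithms. *SODA*, 1995.
7. U. Finkler, K. Mehlhorn. Checking priority queues. *SODA*, 1999.
8. M. Frigo, C. E. Leiserson, H. Prokop, S. Ramachandran. Cache-oblivious algorithms. *FOCS*, 1999.
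9. O. Gabber, Z. Galil. Explicit constructions of linear-sized superconcentrators. *J. Comput. Syst. Sci.* 22(3), 1981.
10. O. Goldreich, R. Ostrovsky. Software protection and simulation on oblivious RAMs. *J. ACM* 43(3), 1996.
11. M. T. Goodrich. Data-oblivious external-memory algorithms for the compaction, selection, and sorting of outsourced data. *SPAA*, 2011.
12. Z. Guo, C. Hong, Z. Li. Differentially oblivious priority queues with sublogarithmic cost. arXiv:2611.04776, 2026.
13. H. Haverkort. I/O-optimal algorithms on grid graphs. arXiv:1211.2066, 2012.
14. S. Hoory, N. Linial, A. Wigderson. Expander graphs and their applications. *Bull. AMS* 43(4), 2006.
15. A. Ichikawa, W. Ogata. Perfectly secure oblivious priority queue. *IEICE Trans. Fundamentals* E106-A(3), 2023.
16. R. Jacob, K. G. Larsen, J. B. Nielsen. Lower bounds for oblivious data structures. *SODA*, 2019.
17. Z. Jafargholi, K. G. Larsen, M. Simkin. Optimal oblivious priority queues. *SODA*, 2021.
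18. S. Jimbo, A. Maruoka. Expanders obtained from affine transformations. *Combinatorica* 7(4), 1987.
19. T. Leighton. Tight bounds on the complexity of parallel sorting. *IEEE Trans. Computers* C-34(4), 1985.
20. W.-K. Lin, E. Shi, T. Xie. Can we overcome the $n\log n$ barrier for oblivious sorting? *SODA*, 2019.
21. C. L. Liu, J. W. Layland. Scheduling algorithms for multiprogramming in a hard-real-time environment. *J. ACM* 20(1), 1973.
22. J. C. Mitchell, J. Zimmerman. Data-oblivious data structures. *STACS*, 2014.
23. M. H. Overmars. *The Design of Dynamic Data Structures*. LNCS 156, Springer, 1983.
24. E. Peserico. Deterministic oblivious distribution (and tight compaction) in linear time. arXiv:1807.06719, 2018.
25. N. Pippenger. Self-routing superconcentrators. *J. Comput. Syst. Sci.* 52(1), 1996.
26. E. Shi. Path Oblivious Heap: Optimal and practical oblivious priority queue. *IEEE S&P*, 2020.
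27. T. Thießen, J. Vahrenhold. Optimal offline ORAM with perfect security via simple oblivious priority queues. *ISAAC*, 2024. Full version: arXiv:2409.12021.
28. T. Toft. Secure datastructures based on multiparty computation. Cryptology ePrint Archive 2011/081.
29. G. Zémor. On expander codes. *IEEE Trans. Inf. Theory* 47(2), 2001.

## A Oblivious $k$-Selection

We use the oblivious median-of-medians algorithm of [27, full version, Appendix A], which builds on [4, 20]. It finds the element of a given rank among $n$ distinct elements. For $n<7$ it sorts. Otherwise it performs $O(1)$ scans, one partitioning of $n$ elements, and two recursive calls on $\lceil n/5\rceil$ and $\lfloor(7n+20)/10\rfloor$ elements. Its schedule is fixed if that of the partitioning algorithm is.

We make the elements distinct by attaching their positions, and we partition with Theorem 11. One final partitioning around the element found completes the $k$-selection.

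For $n\ge50$, the sizes of the two recursive calls sum to at most $0.95n$. So the sizes of all calls sum to $O(n)$, which bounds the time and space.

A call of size $n'>\max\{B,50\}$ costs $O(n'/B)$ I/Os apart from its recursive calls. A call of size at most $\max\{B,50\}$ costs $O(1)$ I/Os including all its descendants, and we charge this to its parent. The total is $O(\lceil n/B\rceil)$ I/Os.

## B Oblivious Priority Queue Operations

There are $\ell+9$ scales, and active sweeps have distinct scales. So at most $2(\ell+9)$ cursors exist at any time. We store them in an array of this fixed length, together with the scale, pass and advance count of each sweep. Every push, pop and access to the top scans the whole array.

We also maintain $n_0=|X|$ and, for each cursor $c_j$, the number $n_j$ of items with value at most $c_j$. The front has $n_h$ items, and the gap is empty exactly if $n_{h-1}=n_h$. The counters change as follows.

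- A new item with value $x$ increments $n_0$ and every $n_j$ with $x\le c_j$. The same scan finds its depth.
- A move increments $n_h$.
- A destruction subtracts the number of removed items from $n_0,\dots,n_{h-1}$.
- A new cursor starts with counter 0.

One scan of the alarm bits finds the smallest admissible scale whose alarm is on.

In every round, each of the four snapshot queues writes exactly one log cell, and conditional moves determine its contents. The choice of queue, the kind of advance, and whether any sweep is active therefore have no effect on the schedule.
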